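\documentclass{llncs}
\usepackage[letterpaper,margin=1.5in]{geometry}
\usepackage{amsmath,amssymb}

\def\CG{{\cal G}}
\def\PD{{\cal P}_d}
\def\CSUM{\textsc{Sum}}

\begin{document}

\title{A Short Proof of the Price of Stability Bounds\\ for Polynomial Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bil\`o bounded the price of stability of unweighted congestion games by $2.362$ for quadratic latency functions and by $3.322$ for cubic ones. Christodoulou and Gairing later found the exact value for every degree. The difficulty in these upper bounds is an inequality in two integer variables. We prove this inequality in under a page, for all degrees at once and with the optimal constant. The proof uses the trapezoid rule, Jensen's inequality and the AM--GM inequality once each, and needs no computer verification. We also give a short complete proof of Bil\`o's companion bounds for one-round walks.
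\end{abstract}

\section{Introduction}
The price of stability (PoS) of a game \cite{ADKTWR} compares the social cost of its best equilibrium with the optimal one. In congestion games it is usually bounded as follows. One takes a minimizer $K$ of Rosenthal's potential \cite{R73} and a social optimum $O$, and writes down two constraints: the potential of $K$ is at most that of $O$, and no player gains by moving from $K$ to her strategy in $O$. A linear combination of these reduces the problem to an inequality between the congestions $x$ and $y$ of a single resource in $K$ and in $O$.

This reduction takes a few lines, and the real work is to prove the inequality. It must hold for all pairs of non-negative integers and all admissible latency functions. With the best multipliers it is tight at $(0,1)$, at $(1,1)$ and asymptotically along a ray, so an estimate can afford to lose nothing at either end of the range.

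\medskip
\noindent{\bf Our Contribution.} The main new result of Bil\`o \cite[Theorems 7 and 8]{B11} is that, for unweighted players, the PoS is at most $2.362$ with quadratic latency functions and at most $3.322$ with cubic ones. We obtain both bounds from one argument which works for every degree $d$ and yields the optimal constant (Theorem \ref{pos}, Corollary \ref{cor} and Figure \ref{fig}). The bounds are known, and our contribution is the proof.

Its key step is to view $x+1$ as the average of the $2y$ numbers $2x,2y,x,\ldots,x$. Jensen's inequality for this average is exact at $(1,1)$ and correct to leading order along every ray. Together with the trapezoid rule, it shows that for $x\geq y\geq1$ the slack of the integer inequality is at least $1-1/y$ times its own top-degree part. That part is non-negative by AM--GM.

\begin{figure}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
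 & \ Affine\ \ & \ Quadratic\ \ & \ Cubic\ \ \\\hline\hline
\ Bil\`o \cite{B11}\ \ & $\ 1+1/\sqrt3\ $ & $2.362$ & $3.322$\\\hline
\ Theorem \ref{pos}\ \ & $\ 1+1/\sqrt3\ $ & $\approx 2.3612$ & $\ \approx 3.3216\ $\\\hline
\end{tabular}
\caption{Upper bounds on the PoS for unweighted players. The second row agrees with the exact values of \cite{CG}.}\label{fig}
\end{center}
\end{figure}

To cover all the upper bounds of \cite{B11} for quadratic and cubic latency functions, we also prove its two bounds on one-round walks (Theorem \ref{walk}). There we keep Bil\`o's multipliers and only supply the verification.

\medskip
\noindent{\bf Related Works.} The idea of combining the two constraints comes from the affine case, where Christodoulou and Koutsoupias \cite{CK} and Caragiannis et al.\ \cite{CFKKM} determined the PoS to be $1+1/\sqrt3$. Bil\`o \cite{B11} treats the multipliers as dual variables of a linear program, and points out the three tight configurations above for affine latency functions.

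For $d=2,3$, the proofs in \cite{B11} list numerical multipliers. Neither the resulting infinite family of inequalities nor the reduction to monomials of degree $d$ is proved there. The first omission matters, since the multipliers, as rounded in that version, fail for large congestions (Subsection \ref{rounding}).

The closest work is that of Christodoulou and Gairing \cite{CG}, who give matching upper and lower bounds for every $d$. Their upper bound starts from the same two constraints and analyzes the resulting inequality through a series of technical lemmas.\footnote{This description of \cite{CG} and the formula in Subsection \ref{tight} are given from memory. None of our upper bounds depends on them.} Lemma \ref{key} takes the place of that analysis. We do not reprove their lower bound.

Two of our ingredients have precedents. Reducing to the monomial of highest degree is customary in the study of the price of anarchy \cite{ADGMS}. The trapezoid rule keeps the first two terms of Faulhaber's formula, a truncation which Christodoulou et al.\ \cite{CGGS} use to build approximate potentials. We know of no earlier use of the Jensen step for this problem. For later results on one-round walks, see Bil\`o and Vinci \cite{BV}.

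\medskip
\noindent{\bf Paper Organization.} Section \ref{defs} fixes the notation, and Section \ref{tech} derives the two constraints and the reduction to monomials. Section \ref{poly} proves the bounds. The Appendix compares our constants with those of \cite{B11,CG} and is not used in the proofs.

\section{Definitions}\label{defs}
An (unweighted) {\em congestion game} $\CG$ has players $1,\ldots,n$, a finite set $E$ of {\em resources}, a non-empty strategy set $\Sigma_i\subseteq2^E$ for each player $i$, and a {\em latency function} $\ell_e$ for each resource $e$. Throughout, $d\geq1$ is an integer and every $\ell_e$ lies in the set $\PD$ of polynomials of degree at most $d$ with non-negative coefficients. The cases $d=1,2,3$ are called affine, quadratic and cubic.

In a strategy profile $S=(s_1,\ldots,s_n)$, the {\em congestion} $S_e$ is the number of players $i$ with $e\in s_i$. Player $i$ pays $c_i(S)=\sum_{e\in s_i}\ell_e(S_e)$, and the social cost is
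$$\CSUM(S)=\sum_{i=1}^n c_i(S)=\sum_{e\in E}S_e\,\ell_e(S_e).$$
We fix a profile $O=(o_1,\ldots,o_n)$ of minimum social cost. Replacing $s_i$ by $t$ in $S$ gives the profile $S_{-i}\diamond t$. We call $S$ a {\em pure Nash equilibrium} (PNE) if $c_i(S)\leq c_i(S_{-i}\diamond t)$ for all $i$ and all $t\in\Sigma_i$. The {\em price of stability} PoS$(\CG)$ is the least value of $\CSUM(S)/\CSUM(O)$ over all PNE $S$.

In a {\em one-round walk} from the empty profile, the players arrive one at a time, and each picks a cheapest strategy given the choices of those before her. The largest value of $\CSUM(S)/\CSUM(O)$ over all outcomes $S$ of such walks is denoted by Apx$^1_\emptyset(\CG)$.

\section{The Technique}\label{tech}
Rosenthal's potential \cite{R73} is $\Phi(S)=\sum_{e\in E}\sum_{j=1}^{S_e}\ell_e(j)$. Removing player $i$ from $S$ lowers $\Phi$ by exactly $c_i(S)$. Hence a unilateral deviation changes $\Phi$ and the deviating player's cost by the same amount, and any minimizer $K$ of $\Phi$ is a PNE. Since latency functions are non-decreasing, such a $K$ satisfies
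\begin{equation}\label{constraints}
\Phi(K)\leq\Phi(O),\qquad
\CSUM(K)\leq\sum_{i=1}^n c_i(K_{-i}\diamond o_i)\leq\sum_{e\in E}O_e\,\ell_e(K_e+1).
\end{equation}
We shall bound the last sum one resource at a time. The following observation disposes of the lower-degree terms of the latency functions.

\begin{lemma}\label{mono}
Let $x\geq1$ be an integer and let $a,b,w_1,\ldots,w_x\geq0$. If the inequality $a\,\ell(x)+b\,\ell(x+1)\leq\sum_{j=1}^x w_j\,\ell(j)$ holds for $\ell(t)=t^d$, then it holds for every $\ell\in\PD$.
\end{lemma}
\begin{proof}
Every $\ell\in\PD$ is a non-negative combination of the functions $t\mapsto x^{d-k}t^k$ with $0\leq k\leq d$. Each of these is at most $t^d$ for $t\geq x$ and at least $t^d$ for $1\leq t\leq x$, so each satisfies the inequality.\qed
\end{proof}

\section{Application to Polynomial Latency Functions}\label{poly}

\subsection{Bounding the Price of Stability}
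On $[1,\infty)$, the function $t^d+d/t$ increases from $d+1$ to infinity. So there is a unique $r>1$ such that
\begin{equation}\label{root}
r^d+\frac dr=(d+1)2^d.
\end{equation}
Set
$$\lambda=\frac{r^d-1}{d},\qquad p=\frac{r^d}{d+1},\qquad q=\frac{d}{(d+1)r}.$$
From (\ref{root}), $2^d-1\geq d$ and $1/r\leq2q$ we get
\begin{equation}\label{facts}
p+q=2^d,\qquad \lambda=2^d+\frac{2^d-1}{d}-\frac1r\ \geq\ 2^d+1-2q.
\end{equation}
Since $r>1$, we also have $\lambda>2^d$ and $q<1$.

\begin{lemma}\label{key}
Let $\ell\in\PD$ and $F(x)=\sum_{j=1}^x\ell(j)$. For all integers $x,y\geq0$,
\begin{equation}\label{main}
y\,\ell(x+1)+(\lambda-2^d)\,x\,\ell(x)\ \leq\ \lambda\,y\,\ell(y)+(\lambda-1)\bigl(F(x)-F(y)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
If $x<y$, then $\ell(x)\leq\ell(x+1)\leq\ell(y)$ and $F(y)-F(x)\leq(y-x)\ell(y)$. So the left side is at most $(y+(\lambda-1)x)\ell(y)$, and the right side is at least this much. If $x=y=0$, both sides vanish.

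Now let $x\geq y$ and $x\geq1$. By Lemma \ref{mono} we may take $\ell(t)=t^d$. The trapezoid rule overestimates the integral of a convex function, so
$$F(x)-F(y)=\sum_{j=y+1}^x\frac{(j-1)^d+j^d}{2}+\frac{x^d-y^d}{2}\ \geq\ \frac{x^{d+1}-y^{d+1}}{d+1}+\frac{x^d-y^d}{2}.$$
Substitute this into (\ref{main}). As $\lambda-\frac{\lambda-1}{d+1}=p=2^d-q$ and $\frac{\lambda-1}{2}\geq2^{d-1}-q$, it suffices to prove
\begin{equation}\label{goal}
y(x+1)^d\ \leq\ p\,y^{d+1}+q\,x^{d+1}+(2^{d-1}-q)(x^d-y^d).
\end{equation}
This is clear for $y=0$. For $y\geq1$, the number $x+1$ is the average of $2x$, $2y$ and $2y-2$ copies of $x$, so Jensen's inequality gives
\begin{equation}\label{jensen}
y(x+1)^d\ \leq\ 2^{d-1}(x^d+y^d)+(y-1)x^d.
\end{equation}
Using $p+q=2^d$, the right side of (\ref{goal}) minus the right side of (\ref{jensen}) equals
$$p\,y^d(y-1)+q\,x^d(x-1)-(y-1)x^d\ \geq\ \Bigl(1-\frac1y\Bigr)\bigl(p\,y^{d+1}+q\,x^{d+1}-y\,x^d\bigr),$$
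where the inequality holds because $x-1\geq x(1-1/y)$. The last factor is the arithmetic mean minus the geometric mean of $r^dy^{d+1}$ and $d$ copies of $x^{d+1}/r$, so it is non-negative.\qed
\end{proof}

\begin{theorem}\label{pos}
Every unweighted congestion game $\CG$ with latency functions in $\PD$ satisfies
$$\mathrm{PoS}(\CG)\ \leq\ \gamma_d:=\frac{\lambda}{\lambda+1-2^d}=1+\frac{2^d-1}{1+(2^d-1)/d-1/r}.$$
\end{theorem}
\begin{proof}
Let $K$ minimize $\Phi$. Sum (\ref{main}) over $e\in E$, with $\ell=\ell_e$, $x=K_e$ and $y=O_e$. By (\ref{constraints}), the left sides add up to at least $(\lambda+1-2^d)\,\CSUM(K)$ and the right sides to at most $\lambda\,\CSUM(O)$.\qed
\end{proof}

\begin{corollary}\label{cor}
For unweighted players, the PoS is at most $1+1/\sqrt3$ with affine, $2.362$ with quadratic and $3.322$ with cubic latency functions.
\end{corollary}
\begin{proof}
For $d=1$ we have $1/r=2-\sqrt3$, so $\gamma_1=1+1/\sqrt3$. For $d=2$ we have $r>3.37$, because $3.37^2+2/3.37<12$. Hence $\gamma_2<1+3/2.203<2.362$. For $d=3$ we have $r>3.14$, because $3.14^3+3/3.14<32$. Hence $\gamma_3<1+7/3.0148<3.322$.\qed
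\end{proof}

This completes the proof of the main result. The constants are dictated by the three tight configurations. For $\ell(t)=t^d$, the coefficients in (\ref{main}) give equality at $(0,1)$ and $(1,1)$ whatever the value of $\lambda$. Equation (\ref{root}) then selects the $\lambda$ for which the top-degree part $p\,y^{d+1}+q\,x^{d+1}-y\,x^d$ touches zero, along the ray $x=ry$.

\subsection{Bounding the Approximation Ratio of One-Round Walks}
Lemma \ref{mono} and AM--GM also reduce the companion bounds \cite[Theorems 9 and 10]{B11} to a few evaluations. The multipliers $\mu$ below are Bil\`o's.

\begin{theorem}\label{walk}
For unweighted players, $\mathrm{Apx}^1_\emptyset(\CG)\leq37.5888$ with quadratic latency functions and $\mathrm{Apx}^1_\emptyset(\CG)\leq17929/34$ with cubic ones.
\end{theorem}
\begin{proof}
Let $(\gamma,\mu,\kappa)$ be $(37.5888,\,5.2944,\,0.7648)$ for $d=2$ and $(\frac{17929}{34},\frac{369}{34},1.44)$ for $d=3$. Let $K$ be the outcome of a walk. On arrival, player $i$ raises $\Phi$ by her current cost, which is at most what $o_i$ would cost her. Hence $\Phi(K)\leq\sum_eO_e\,\ell_e(K_e+1)$. Summing over resources as before, it is enough to prove
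$$x\,\ell(x)+\mu\,y\,\ell(x+1)\leq\mu F(x)+\gamma\,y\,\ell(y)$$
for all $\ell\in\PD$ and all integers $x,y\geq0$. For $x<y$ this follows from $1+\mu\leq\gamma$, and for $x=y=0$ it is trivial. Otherwise Lemma \ref{mono} lets us take $\ell(t)=t^d$, and the claim becomes
\begin{equation}\label{w}
\mu\,y(x+1)^d-\gamma\,y^{d+1}\ \leq\ h(x):=\mu\sum_{j=1}^xj^d-x^{d+1}.
\end{equation}
As $\mu\geq d+1$, we have $h(x)\geq0$, which settles $y=0$. So let $y\geq1$.

Suppose $x\leq5$. The left side of (\ref{w}) is concave in $y$. It is smaller at $y=2$ than at $y=1$, because $6^d\mu<(2^{d+1}-1)\gamma$. So only $y=1$ matters, and we need $\mu(x+1)^d-h(x)\leq\gamma$. The values of $\mu(x+1)^d-h(x)$ are
$$\begin{array}{c|c|c|c|c|c}
x&1&2&3&4&5\\\hline
\ d=2\ &\ 1+3\mu\ &8+4\mu&27+2\mu&64-5\mu&\ 125-19\mu\ \\
d=3&1+7\mu&\ 16+18\mu\ &\ 81+28\mu\ &\ 256+25\mu\ &125\cdot5-9\mu
\end{array}$$
and the largest entry in each row equals $\gamma$.

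Suppose $x\geq6$. Then $h(x)\geq\kappa(x+1)^{d+1}$. Indeed, for $d=2$ the difference is $0.3528x^2-1.412x-0.7648>0$. For $d=3$, with $u=x^2/(x+1)^2\in[0.73,1]$, we have $h(x)/(x+1)^4=u(\mu/4-u)\geq0.73\cdot1.98>\kappa$. Now (\ref{w}) follows from AM--GM:
$$\gamma\,y^{d+1}+\kappa(x+1)^{d+1}\geq(d+1)\bigl(\gamma(\kappa/d)^d\bigr)^{\frac1{d+1}}\,y(x+1)^d\geq\mu\,y(x+1)^d.$$
The last step uses $\gamma(\kappa/2)^2>5.49655>(\mu/3)^3$ for $d=2$ and $\gamma(\kappa/3)^3>58>(\mu/4)^4$ for $d=3$.\qed
\end{proof}

\section{Appendix}

\subsection{Tightness of Theorem \ref{pos}}\label{tight}
Christodoulou and Gairing \cite{CG} prove that the supremum of PoS$(\CG)$ over unweighted games with latency functions in $\PD$ is $\max_{t>1}N(t)/D(t)$, where
\begin{align*}
N(t)&=\bigl((d+1)2^d-1\bigr)t^{d+1}-(d+1)t^d+1,\\
D(t)&=N(t)-d(2^d-1)(t^{d+1}-1).
\end{align*}
By (\ref{root}), $N(r)=(r^d-1)(r^{d+1}-1)=d\lambda(r^{d+1}-1)$, so $N(r)/D(r)=\gamma_d$. Thus Theorem \ref{pos} implies their upper bound, and their lower bound shows that $\gamma_d$ cannot be improved. In particular, the entry $3.321$ in the summary table of \cite{B11} should be read as a truncation. The corresponding theorem there states $3.322$.

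\subsection{The Multipliers Printed in \cite{B11}}\label{rounding}
Insert the printed values into the dual constraints for the PoS in \cite[Section 5.1]{B11}, and write $x=K_e$ and $y=O_e$. For $d=2$ and $d=3$, the slack has top-degree part
$$0.089x^3-0.453x^2y+1.726y^3\qquad\mbox{and}\qquad0.078x^4-0.331x^3y+2.575y^4.$$
These are negative on the rays $x=3.4y$ and $x=3.2y$, respectively, so the constraints fail far enough along them. The cause is only the rounding of the multipliers: by Corollary \ref{cor}, both theorems hold as stated.

\end{document}
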